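\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Sd{\mathbb{S}^d}
\def\eps{\varepsilon}
\def\tx{\mathbf{x}}
\def\ty{\mathbf{y}}
\def\bh{\mathbf{h}}
\def\vel{\mathsf{v}}
\def\Hb{\bar{H}(c)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\centerline{\textbf{A short proof of the infinite-dimensional Weak KAM theorem}}

\vskip .5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}
\vskip .5cm

We give an elementary, self-contained proof of the Weak KAM theorem of Gomes
and Nurbekyan for infinitely many identical particles. Optimal trajectories
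are obtained from a single variation of the action and Gronwall's inequality.
The viscosity property, the invariant set, the two-sided calibrated curves and
the minimizing measures then follow quickly.

\vskip .5cm
\leftline{Keywords: weak KAM theory, cell problem, minimizers in Hilbert spaces}
\leftline{MSC2020 number: 49L25, 49J27, 37J51}

\section{Introduction}

In this paper, we simplify the proof of the \textit{Weak KAM theorem} for a
continuum of identical particles on the $d$-dimensional torus. A configuration
of such a system is a random variable, that is, a point of
$E=L^2(I;\RR^d)$, where $I=[0,1]^d$ carries the Lebesgue measure $\lambda_0$.
The theorem provides a solution of the \textit{cell problem} together with its
\textit{optimal trajectories}. The trajectories are the delicate part: balls
of $E$ are not compact, and the action need not be weakly lower
semicontinuous.

Gangbo and Tudorascu carried Fathi's theory \cite{F} over to this setting.
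They treated mechanical Lagrangians, first for $d=1$ through monotone
configurations \cite{GT10}, and then for all $d$ on the Wasserstein space
\cite{GT14}. Bessi \cite{B} studied minimal measures and the Aubry set for
$d=1$. The theorem on $E$, for every $d$ and for general Lagrangians, is due
to Gomes and Nurbekyan \cite{GN16}.

Parts of it have since been reached by other routes. Shi and Yang \cite{SY}
used the direct method for $d=1$ and mechanical Lagrangians, under an extra
weak semicontinuity hypothesis on the potential. Park \cite{P} solved the cell
problem within the Crandall--Lions theory, which rests on Stegall's
variational principle. Bayraktar and Zitridis \cite{BZ} solved its Wasserstein
counterpart using particle approximations and a comparison principle. These
last two results allow non-convex Hamiltonians, and they concern the equation
rather than the trajectories.

The proof of the full statement in \cite{GN16} draws on several outside
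results. Firstly, it takes the viscosity property and the semiconcavity of
value functions from the literature, and it finds points of differentiability
by Asplund's theorem. Secondly, it imports the existence of minimizers at these
points, and the differentiability of the value function along minimizers, from
a separate paper \cite[Theorem 6.2 and Corollary 4.1]{GN15}. Thirdly, its
invariant set requires Lions' lemma on derivatives of law-invariant functions
and a study of the closures of the images of the graph of the gradient under
the flow.

We need none of these. Our argument has three steps.
\begin{itemize}
\item[i.] At a point where a value function has a \textit{subgradient}, almost
minimal curves almost solve one and the same initial value problem. By
Gronwall's inequality, they converge to its solution. This gives existence,
uniqueness, regularity, the Euler--Lagrange equation and the initial velocity
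at once.
\item[ii.] The supersolution inequality is tested only at such points. It can
therefore be read off from the minimizer.
\item[iii.] Zero is a subgradient at a minimum point, so a calibrated
half-orbit starts there. Its limit points modulo symmetries lie on two-sided
calibrated orbits.
\end{itemize}
Beyond basic Hilbert space theory, the main theorem uses only the
Cauchy--Lipschitz and Arzel\`a--Ascoli theorems and Gronwall's inequality.

Several ideas are borrowed. The vanishing discount method is from \cite{LPV},
and it is used in \cite{GT10,GN16}. The principle that differentiability of an
infimum forces minimizing sequences to converge goes back at least to Ekeland
and Lebourg \cite{EL}; see \cite{E} for geodesics and \cite[Chapter 1]{CLSW}
for subgradients of inf-convolutions. The closest antecedent of step i is
\cite[Theorem 6.2]{GN15}. Our comparison with that result relies on its
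description in \cite{GN16}, and we claim no priority for individual estimates.
Step iii uses Mather's Lipschitz graph property \cite{M}, which we prove by
Fathi's method \cite{F}.

\subsection{Main results and outline}

Let $L:E\times E\to\RR$ satisfy the assumptions of Subsection
\ref{sub:assumptions}, which are a subset of those in \cite{GN16}. Fix
$c\in\RR^d$, regarded as a constant function in $E$, and put
\[
L_c(M,N)=L(M,N)+\langle c,N\rangle,\qquad
H_c(M,P)=\sup_{N\in E}\{-\langle P,N\rangle-L_c(M,N)\}.
\]
All curves are of class $AC^2_{loc}$: on each compact interval $[a,b]$ of its
domain, $\tx$ is a primitive of some $\dot\tx\in L^2(a,b;E)$. For $\eps>0$,
the discounted value function is
\begin{equation}\label{eq:V}
V_\eps(M)=\inf\Big\{\int_0^\infty e^{-\eps t}L_c(\tx,\dot\tx)\,dt\ ;\ \tx(0)=M\Big\}.
\end{equation}
In Section \ref{sec:prelim}, we check that for $\eps\ge0$ and $M,P\in E$ the
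Euler--Lagrange problem
\begin{equation}\label{eq:EL}
\begin{cases}
\frac{d}{dt}\big(e^{-\eps t}D_vL_c(\tx,\dot\tx)\big)=e^{-\eps t}D_xL_c(\tx,\dot\tx),\\
\tx(0)=M,\quad \dot\tx(0)=-D_pH_c(M,P)
\end{cases}
\end{equation}
has exactly one solution in $C^1(\RR;E)$. We write $D^-u(M)$ for the Fr\'echet
subdifferential (Definition \ref{def:visc}). It equals $\{\nabla u(M)\}$ when
$u$ is differentiable at $M$. Section \ref{sec:discount} contains the key
estimate and its first consequence:

\begin{theorem}\label{thm:discount}
Let $\eps>0$ and $P\in D^-V_\eps(M)$. Then the solution of \eqref{eq:EL} is
the unique minimizer in \eqref{eq:V}.
\end{theorem}

In Section \ref{sec:kam}, we set $U_\eps=V_\eps-\inf V_\eps$ and show that the
uniform limits
\begin{equation}\label{eq:limits}
-\Hb=\lim_{\eps\to0}\eps V_\eps,\qquad U=\lim_{\eps\to0}U_\eps
\end{equation}
exist along a subsequence, and that $\Hb$ is a constant independent of the
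subsequence. The main theorem is \cite[Theorem 1.2]{GN16}:

\begin{theorem}\label{thm:main}
Every limit $U$ in \eqref{eq:limits} is a viscosity solution of
\begin{equation}\label{eq:cell}
H_c(M,\nabla U)=\Hb.
\end{equation}
For all $M\in E$ and $T>0$, it satisfies
\begin{equation}\label{eq:LO}
U(M)=\inf\Big\{\int_0^T\big(L_c(\tx,\dot\tx)+\Hb\big)\,dt+U(\tx(T))\ ;\ \tx(0)=M\Big\}.
\end{equation}
If $P\in D^-U(M)$, in particular if $U$ is differentiable at $M$ and
$P=\nabla U(M)$, then the $C^1$ solution of \eqref{eq:EL} with $\eps=0$ is the
unique minimizer in \eqref{eq:LO}, for every $T>0$.
\end{theorem}

We also recover the dynamical results of \cite{GN16}. The terms in the two
corollaries are defined in Subsection \ref{sub:invariant}.

\begin{theorem}\label{thm:omega}
There is a non-empty closed set $\Omega\subset E\times E$, contained in the
graph of $M\mapsto-D_pH_c(M,\nabla U(M))$, that is invariant under the
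Euler--Lagrange flow of $L$. It is infinite-dimensional: it contains a
homeomorphic copy of $[0,1]^m$ for every $m$.
\end{theorem}

\begin{corollary}\label{cor:curves}
Each point of $\Omega$ is the initial datum of a $(U,c,L)$-calibrated curve
defined on $\RR$.
\end{corollary}

\begin{corollary}\label{cor:measures}
Invariant probability measures $\mu$ on $(\Omega,\mathfrak B)$ exist, and each
of them satisfies $\int_\Omega L_c\,d\mu=-\Hb$. In particular, the infimum of
these integrals equals $-\Hb$ and is attained.
\end{corollary}

\section{Preliminaries and assumptions}\label{sec:prelim}

This section describes the symmetries of the system, the hypotheses on $L$ and
the resulting flow.

\subsection{Indistinguishable particles on the torus}

Let $\Gamma$ be the group of isometries of $E$ of the form
\[
gM=M\circ G+Z,
\]
where $Z\in L^2(I;\ZZ^d)$ and $G$ is a measure-preserving Borel bijection of
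$I$ with Borel inverse. It acts on $E\times E$ by $g(M,N)=(gM,N\circ G)$.
Thus, $\Gamma$-invariant means periodic and rearrangement invariant. Consider
the pseudometric
\[
\rho(M,M')=\inf_{g\in\Gamma}\|M-gM'\|,
\]
the associated metric space $\Sd$, and the projection $\pi:E\to\Sd$. A
$\Gamma$-invariant Lipschitz function on $E$ descends to $\Sd$ with the same
Lipschitz constant. The compactness of $\Sd$ is known from its identification
with a Wasserstein space \cite{GT10,GT14}. Here is a direct argument.

\begin{lemma}\label{lem:compact}
For every sequence $(M_n)$ in $E$, there are a subsequence and $g_k\in\Gamma$
such that $g_kM_{n_k}$ converges in $E$. In particular, $\Sd$ is compact.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and a finite $\eta$-dense set $F\subset[0,1]^d$. Given $M$,
subtract its integer part, average over the cubes of a fine enough dyadic
grid, and round the values to $F$. The resulting step function $\tilde M$
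satisfies $\rho(M,\tilde M)\le2\eta$. Let $\alpha\in[0,1]^F$ list the measures
of its level sets. Any two such step functions are constant on the cubes of a
common grid, and a permutation of these cubes makes them agree outside a set
of measure at most $|\alpha-\alpha'|_1$. Hence,
$\rho(\tilde M,\tilde M')^2\le d\,|\alpha-\alpha'|_1$. As $[0,1]^F$ is totally
bounded and $\eta$ is arbitrary, $(E,\rho)$ is totally bounded.

Some subsequence therefore satisfies $\rho(M_{n_k},M_{n_{k+1}})<2^{-k}$.
Choose the $g_k$ successively so that
$\|g_kM_{n_k}-g_{k+1}M_{n_{k+1}}\|<2^{-k}$. This gives a Cauchy sequence.
\end{proof}

\subsection{Main assumptions}\label{sub:assumptions}

We assume that $L$ is Fr\'echet differentiable and $\Gamma$-invariant. We also
assume that, for some $\gamma,K>0$ and all $M,N,X,Y\in E$, the remainder
\[
R=L(M+X,N+Y)-L(M,N)-\langle D_xL(M,N),X\rangle-\langle D_vL(M,N),Y\rangle
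\]
satisfies
\begin{equation}\label{eq:taylor}
\gamma\|Y\|^2-K\|X\|^2\le R\le K\big(\|X\|^2+\|Y\|^2\big).
\end{equation}
These are conditions i), ii), vii) and viii) of \cite{GN16}, and $L_c$
inherits them.

By periodicity, we can reduce to $\|M\|\le\sqrt d$, so \eqref{eq:taylor} at
the origin gives $-C\le L_c(M,N)\le C(1+\|N\|^2)$. Adding a constant to $L$
subtracts it from both $H_c$ and $\Hb$, and changes neither $U_\eps$ nor the
minimizers. From now on, we therefore assume that
\[
L_c\ge0,\qquad\text{and we put}\quad
\kappa=\sup\{L_c(M,N)\ ;\ M\in E,\ \|N\|\le1\}<\infty.
\]

\subsection{The Euler--Lagrange flow}

We use the following classical observation twice, once for $L_c$ and once for
$U$.

\begin{lemma}\label{lem:lip}
Let $f$ be a real function on a Hilbert space, differentiable at $a$ and $b$.
Suppose that $R_z(h)=f(z+h)-f(z)-\langle\nabla f(z),h\rangle$ satisfies
$|R_z(h)|\le C\|h\|^2$ for $z=a,b$ and all $h$. Then
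$\|\nabla f(b)-\nabla f(a)\|\le6C\|b-a\|$.
\end{lemma}

\begin{proof}
For every $h$ with $\|h\|=\|b-a\|$,
\[
\langle\nabla f(b)-\nabla f(a),h\rangle=R_a(b-a+h)-R_a(b-a)-R_b(h)\le6C\|b-a\|^2.\qedhere
\]
\end{proof}

Consequently, $DL_c$ is $6K$-Lipschitz. The lower bound in \eqref{eq:taylor}
gives $\langle D_vL_c(M,N)-D_vL_c(M,N'),N-N'\rangle\ge2\gamma\|N-N'\|^2$, and
so
\begin{equation}\label{eq:inverse}
2\gamma\|N-N'\|\le\|D_vL_c(M,N)-D_vL_c(M',N')\|+6K\|M-M'\|.
\end{equation}
By uniform convexity, the supremum defining $H_c(M,P)$ is attained at a single
point $N=\vel(M,P)$, characterized by $P=-D_vL_c(M,N)$. By \eqref{eq:inverse},
$\vel$ is Lipschitz. Since $H_c(M,P+Q)-H_c(M,P)$ lies between
$-\langle Q,\vel(M,P)\rangle$ and $-\langle Q,\vel(M,P+Q)\rangle$, we have
$\vel=-D_pH_c$.

In terms of $\mathbf p=-D_vL_c(\tx,\dot\tx)$, problem \eqref{eq:EL} reads
\[
\dot\tx=\vel(\tx,\mathbf p),\qquad
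\dot{\mathbf p}=\eps\mathbf p-D_xL_c(\tx,\vel(\tx,\mathbf p)),\qquad
(\tx,\mathbf p)(0)=(M,P).
\]
This system is globally Lipschitz, so it has a unique solution on $\RR$. For
$\eps=0$, the differential equation in \eqref{eq:EL} does not depend on $c$.
It defines the Euler--Lagrange flow
$\Phi_t(\tx(0),\dot\tx(0))=(\tx(t),\dot\tx(t))$ on $E\times E$. The maps
$\Phi_t$ are Lipschitz, locally uniformly in $t$. They commute with $\Gamma$
because $L$ is $\Gamma$-invariant.

\section{The discounted problem}\label{sec:discount}

In this section, we prove the convergence of minimizing sequences and deduce
Theorem \ref{thm:discount}.

\begin{definition}\label{def:visc}
For $u:E\to\RR$, we write $P\in D^-u(M)$ if
\[
u(M+X)\ge u(M)+\langle P,X\rangle+o(\|X\|),
\]
and $P\in D^+u(M)$ if the reverse inequality holds. A continuous $u$ is a
viscosity solution of \eqref{eq:cell} if $H_c(M,P)\le\Hb$ whenever
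$P\in D^+u(M)$, and $H_c(M,P)\ge\Hb$ whenever $P\in D^-u(M)$.
\end{definition}

\begin{proposition}\label{prop:V}
The function $V_\eps$ is $\Gamma$-invariant and $\kappa$-Lipschitz, and
$0\le\eps V_\eps\le\kappa$. For every $T>0$,
\begin{equation}\label{eq:DPP}
V_\eps(M)=\inf\Big\{\int_0^Te^{-\eps t}L_c(\tx,\dot\tx)\,dt+e^{-\eps T}V_\eps(\tx(T))\ ;\ \tx(0)=M\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Invariance and non-negativity come from $L_c$, and constant curves give
$\eps V_\eps\le\kappa$. Cutting and concatenating curves at time $T$ gives
\eqref{eq:DPP}. Inserting in \eqref{eq:DPP} the unit-speed segment from $M$ to
$M'$, we get $V_\eps(M)\le\kappa\|M-M'\|+V_\eps(M')$.
\end{proof}

The next proposition is the core of the paper. Its proof moves the initial
point of a curve and keeps the final point fixed. For this reason, the
terminal cost only has to be continuous.

\begin{proposition}\label{prop:key}
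Let $\eps\ge0$ and $T>0$, and let $\psi:E\to\RR$ be bounded and continuous.
Set
\[
J(\tx)=\int_0^Te^{-\eps t}L_c(\tx,\dot\tx)\,dt+\psi(\tx(T)),\qquad
u(M)=\inf_{\tx(0)=M}J(\tx).
\]
If $P\in D^-u(M)$, then the solution $\ty$ of \eqref{eq:EL} is the unique
minimizer of $J$ among the curves starting at $M$.
\end{proposition}

\begin{proof}
Write $\|\cdot\|_2$ for the norm of $L^2(0,T;E)$. For a curve $\tx$ starting
at $M$, consider the error in the integrated (du Bois-Reymond) form of
\eqref{eq:EL},
\[
r_\tx(t)=P+e^{-\eps t}D_vL_c(\tx(t),\dot\tx(t))-\int_0^te^{-\eps s}D_xL_c(\tx,\dot\tx)\,ds.
\]
It belongs to $L^2(0,T;E)$ because $DL_c$ is Lipschitz. Moreover, $r_\ty=0$.

\smallskip
\textit{Almost minimal curves have a small error.} If $\bh(T)=0$, then
$\|\bh(t)\|\le\sqrt T\|\dot\bh\|_2$ on $[0,T]$. The upper bound in
\eqref{eq:taylor} and an integration by parts give
\begin{equation}\label{eq:variation}
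J(\tx+\bh)\le J(\tx)+\langle P,\bh(0)\rangle+\int_0^T\langle r_\tx,\dot\bh\rangle\,dt+K(1+T^2)\|\dot\bh\|_2^2.
\end{equation}
On the other hand, $P\in D^-u(M)$ gives
\[
J(\tx+\bh)\ge u(M+\bh(0))\ge u(M)+\langle P,\bh(0)\rangle-o(\|\dot\bh\|_2),
\]
where the last term does not depend on $\tx$. If $r_\tx\ne0$, take
$\dot\bh=-\sigma r_\tx/\|r_\tx\|_2$ with $\sigma>0$. The terms
$\langle P,\bh(0)\rangle$ cancel, and we are left with
\[
\|r_\tx\|_2\le\frac{J(\tx)-u(M)}{\sigma}+\frac{o(\sigma)}{\sigma}.
\]
Let $(\tx_n)$ be any minimizing sequence. Letting $n\to\infty$ and then
$\sigma\to0$, we find that $\|r_{\tx_n}\|_2\to0$.

\smallskip
\textit{Curves with a small error are close to $\ty$.} Put
$W(t)=\int_0^t\|\dot\tx-\dot\ty\|\,ds$, so that $\|\tx-\ty\|\le W$.
Subtracting $r_\ty=0$ from $r_\tx$ and using the Lipschitz bound for $D_xL_c$,
we get
\[
e^{-\eps T}\|D_vL_c(\tx,\dot\tx)-D_vL_c(\ty,\dot\ty)\|\le\|r_\tx\|+6K(1+T)W
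\]
almost everywhere on $[0,T]$. By \eqref{eq:inverse},
\[
\dot W=\|\dot\tx-\dot\ty\|\le C\big(\|r_\tx\|+W\big),
\]
with $C$ independent of $\tx$. Gronwall's inequality yields
$W\le Ce^{CT}\sqrt T\,\|r_\tx\|_2$, and hence
$\|\dot\tx-\dot\ty\|_2\le C'\|r_\tx\|_2$.

\smallskip
Thus, $\dot\tx_n\to\dot\ty$ in $L^2$ and $\tx_n\to\ty$ uniformly. By
\eqref{eq:taylor} and the continuity of $\psi$, we obtain
$J(\ty)=\lim J(\tx_n)=u(M)$. Any minimizer forms a constant minimizing
sequence, so it equals $\ty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discount}]
By Proposition \ref{prop:key} with $\psi=e^{-\eps T}V_\eps$, the solution
$\ty$ of \eqref{eq:EL} is the unique minimizer in \eqref{eq:DPP} for each $T$.
Since $V_\eps$ is bounded, letting $T\to\infty$ shows that $\ty$ is a
minimizer in \eqref{eq:V}. Conversely, a minimizer in \eqref{eq:V} restricts
to a minimizer in \eqref{eq:DPP} for each $T$, so it equals $\ty$.
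\end{proof}

\section{The Weak KAM theorem}\label{sec:kam}

We now let $\eps\to0$ and prove Theorems \ref{thm:main} and \ref{thm:omega}
and the two corollaries.

\subsection{The cell problem: solutions and optimal trajectories}

\begin{proposition}\label{prop:limit}
Every sequence $\eps\to0$ has a subsequence along which the limits
\eqref{eq:limits} exist uniformly on $E$. Any such $U$ is bounded, Lipschitz
and $\Gamma$-invariant, and satisfies \eqref{eq:LO}. The limit $\Hb$ is a
constant that does not depend on the subsequence.
\end{proposition}

\begin{proof}
Let $m_\eps=\inf V_\eps$. The $U_\eps$ are $\kappa$-Lipschitz functions with
minimum $0$ on the compact space $\Sd$, and $0\le\eps m_\eps\le\kappa$. By the
Arzel\`a--Ascoli theorem, along a subsequence, $U_\eps\to U$ uniformly and
$\eps m_\eps$ tends to a number $-\Hb$. Then
$\eps V_\eps=\eps U_\eps+\eps m_\eps\to-\Hb$ uniformly.

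The Lax--Oleinik operator
\[
S_Tu(M)=\inf\Big\{\int_0^TL_c(\tx,\dot\tx)\,dt+u(\tx(T))\ ;\ \tx(0)=M\Big\}
\]
maps bounded functions to bounded functions and is $1$-Lipschitz for the
uniform norm. Subtract $e^{-\eps T}m_\eps$ from both sides of \eqref{eq:DPP}.
Since $L_c$ and $U_\eps$ are non-negative, we get
\[
e^{-\eps T}S_TU_\eps\le U_\eps+(1-e^{-\eps T})m_\eps\le S_TU_\eps.
\]
In the limit, $S_TU=U-T\Hb$, which is \eqref{eq:LO}. Finally,
$|S_T0-S_TU|\le\sup|U|$. Hence, $-\Hb=\lim_{T\to\infty}(S_T0)/T$, whatever the
subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have just proved \eqref{eq:LO}. The assertion about minimizers is
Proposition \ref{prop:key} with $\eps=0$ and $\psi=U+T\Hb$.

To prove \eqref{eq:cell}, define the \textit{defect} of a curve on $[a,b]$ by
\[
\delta_{a,b}(\tx)=\int_a^b\big(L_c(\tx,\dot\tx)+\Hb\big)\,dt+U(\tx(b))-U(\tx(a)).
\]
It is non-negative by \eqref{eq:LO}. If $P\in D^+U(M)$, take any $N\in E$ and
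$\tx(t)=M+tN$. As $t\downarrow0$,
\[
0\le\delta_{0,t}(\tx)\le t\big(L_c(M,N)+\Hb+\langle P,N\rangle\big)+o(t).
\]
Since $N$ is arbitrary, $H_c(M,P)\le\Hb$. If $P\in D^-U(M)$, take the $C^1$
minimizer $\ty$ and $N=\dot\ty(0)$. Then
\[
0=\delta_{0,t}(\ty)\ge t\big(L_c(M,N)+\Hb+\langle P,N\rangle\big)+o(t),
\]
so $H_c(M,P)\ge-\langle P,N\rangle-L_c(M,N)\ge\Hb$.
\end{proof}

\begin{remark}
As in \cite{GN16}, Theorems \ref{thm:discount} and \ref{thm:main} apply to
generic $M$, although our proofs do not use this. Add the inequalities
\eqref{eq:variation} for $\bh(t)=\pm(1-t/T)X$ and take the infimum over $\tx$.
This gives $u(M+X)+u(M-X)-2u(M)\le C\|X\|^2$, so $V_\eps$ and $U$ are
semiconcave. A continuous concave function on a Hilbert space is Fr\'echet
differentiable on a dense $G_\delta$ set \cite{A}. Hence, so are $V_\eps$ and
$U$.
\end{remark}

\subsection{The invariant set}\label{sub:invariant}

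A curve is \textit{$(U,c,L)$-calibrated} if its defect vanishes on every
compact interval of its domain. Defects are non-negative and additive, so
$\delta_{a,b}(\tx)=0$ implies that $\tx$ is calibrated on $[a,b]$. For
$z\in E\times E$, write $\Phi_t(z)=(\tx_z(t),\dot\tx_z(t))$, and set
\[
\Omega_n=\{z\ ;\ \delta_{-n,n}(\tx_z)=0\},\qquad \Omega=\bigcap_{n\ge1}\Omega_n.
\]
The sets $\Omega_n$ decrease with $n$. They are closed and $\Gamma$-invariant,
because $z\mapsto\delta_{-n,n}(\tx_z)$ is continuous and $\Gamma$-invariant.

\begin{lemma}\label{lem:graph}
If $(M,N)\in\Omega_1$, then $U$ is differentiable at $M$ and
$N=\vel(M,\nabla U(M))$. If also $(M',N')\in\Omega_1$, then
$\|N-N'\|\le(9K/\gamma)\|M-M'\|$.
\end{lemma}

\begin{proof}
Let $z=(M,N)$ and $P=-D_vL_c(M,N)$. For $X\in E$, put $\bh(t)=(1-|t|)X$ and
\[
\Delta=U(M+X)-U(M)-\langle P,X\rangle.
\]
By the Euler--Lagrange equation, the first variation of the action at $\tx_z$
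in the direction $\bh$ is $\langle P,X\rangle$ on $[0,1]$ and
$-\langle P,X\rangle$ on $[-1,0]$. The defect of $\tx_z$ vanishes on both
intervals, so \eqref{eq:taylor} gives
\begin{align*}
0&\le\delta_{0,1}(\tx_z+\bh)\le-\Delta+2K\|X\|^2,\\
0&\le\delta_{-1,0}(\tx_z+\bh)\le\Delta+2K\|X\|^2.
\end{align*}
Thus, $|\Delta|\le2K\|X\|^2$ and $P=\nabla U(M)$. Lemma \ref{lem:lip} gives
$\|\nabla U(M)-\nabla U(M')\|\le12K\|M-M'\|$, and \eqref{eq:inverse} finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omega} and Corollary \ref{cor:curves}]
By construction, $\Omega$ is closed and consists of the points $z$ for which
$\tx_z$ is calibrated on $\RR$. Hence, it is invariant under the flow. By
Lemma \ref{lem:graph}, it lies in the stated graph.

We show that $\Omega\ne\emptyset$. Since $\Sd$ is compact, $U$ has a minimum
point $M_0$, and $0\in D^-U(M_0)$. Theorem \ref{thm:main} provides a solution
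$\ty$ of the Euler--Lagrange equation that is calibrated on $[0,\infty)$.
Then $z_n=(\ty(n),\dot\ty(n))\in\Omega_n$. By Lemma \ref{lem:compact}, there
are a subsequence and $g_k\in\Gamma$ such that the positions of the points
$g_kz_{n_k}\in\Omega_{n_k}$ converge. By Lemma \ref{lem:graph}, their
velocities converge too. The limit belongs to every $\Omega_n$, and so to
$\Omega$.

Finally, let $(M,N)\in\Omega$ and $m\ge1$. For $\theta\in[0,1]^m$, let
$Z_\theta$ equal $(1,0,\dots,0)$ on
$\bigcup_{j=1}^m\{\xi\in I\ ;\ j-1\le m\xi_1<j-1+\theta_j\}$ and $0$
elsewhere. Then $\|Z_\theta-Z_{\theta'}\|^2=|\theta-\theta'|_1/m$, so
$\theta\mapsto(M+Z_\theta,N)$ embeds $[0,1]^m$ in $\Omega$.
\end{proof}

Define $\Pi:\Omega\to\Sd$ by $\Pi(M,N)=\pi(M)$, and let $A=\Pi(\Omega)$. The
$\sigma$-algebra in Corollary \ref{cor:measures} is
\[
\mathfrak B=\{\Pi^{-1}(B)\ ;\ B\subset A\text{ Borel}\}.
\]

\begin{remark}
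By Theorem \ref{thm:main} and Lemma \ref{lem:graph}, $z\in\Omega$ if and only
if $\Phi_{-t}(z)$ lies in the graph of $M\mapsto\vel(M,\nabla U(M))$ for all
$t>0$. Therefore, $(\Omega,\mathfrak B)$ is the same measurable space as in
\cite{GN16}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:measures}]
The extraction in the previous proof applies to any sequence in $\Omega$, so
$A$ is compact. Lemma \ref{lem:graph} gives
\[
\inf_{g\in\Gamma}\|z-gz'\|\le(1+9K/\gamma)\,\rho(\Pi z,\Pi z'),\qquad z,z'\in\Omega.
\]
As $L_c$ is continuous and $\Gamma$-invariant, it follows that
$L_c=\ell\circ\Pi$ on $\Omega$ for a continuous function $\ell$ on $A$. As the
maps $\Phi_t$ commute with $\Gamma$ and are Lipschitz locally uniformly in
$t$, it also follows that $\phi_t(\Pi z)=\Pi\Phi_t(z)$ defines a continuous
flow on $A$.

The map $B\mapsto\Pi^{-1}(B)$ is an isomorphism from the Borel
$\sigma$-algebra of $A$ onto $\mathfrak B$. Hence, $\mu\mapsto\nu=\Pi\sharp\mu$
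is a bijection between the invariant probability measures on
$(\Omega,\mathfrak B)$ and those of $\phi$. The latter exist by the
Krylov--Bogolyubov theorem \cite{KB}: every continuous flow on a non-empty
compact metric space preserves a Borel probability measure. For $a\in A$,
calibration gives
\[
\int_0^1\ell(\phi_t(a))\,dt+\Hb=U(a)-U(\phi_1(a)).
\]
Integrating against any invariant $\nu$, we obtain
$\int_\Omega L_c\,d\mu=\int_A\ell\,d\nu=-\Hb$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} E. Asplund, Fr\'echet differentiability of convex functions,
\textit{Acta Math.} 121 (1968), 31--47.

\bibitem{BZ} E. Bayraktar and A. Zitridis, Long-time behavior of first-order
Hamilton--Jacobi equations in the Wasserstein space, arXiv:2611.01479 (2026).

\bibitem{B} U. Bessi, The Aubry set for a version of the Vlasov equation,
\textit{NoDEA} 20 (2013); arXiv:1612.06284.

\bibitem{CLSW} F. H. Clarke, Yu. S. Ledyaev, R. J. Stern and P. R. Wolenski,
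\textit{Nonsmooth Analysis and Control Theory}, Springer, 1998.

\bibitem{E} I. Ekeland, The Hopf--Rinow theorem in infinite dimension,
\textit{J. Differential Geom.} 13 (1978), 287--301.

\bibitem{EL} I. Ekeland and G. Lebourg, Generic Fr\'echet-differentiability
and perturbed optimization problems in Banach spaces, \textit{Trans. Amer.
Math. Soc.} 224 (1976), 193--216.

\bibitem{F} A. Fathi, \textit{Weak KAM Theorem in Lagrangian Dynamics},
lecture notes, 10th preliminary version.

\bibitem{GT10} W. Gangbo and A. Tudorascu, Lagrangian dynamics on an
infinite-dimensional torus; a weak KAM theorem, \textit{Adv. Math.} 224
(2010), 260--292.

\bibitem{GT14} W. Gangbo and A. Tudorascu, Weak KAM theory on the Wasserstein
torus with multidimensional underlying space, \textit{Comm. Pure Appl. Math.}
67 (2014), 408--463.

\bibitem{GN15} D. Gomes and L. Nurbekyan, On the minimizers of calculus of
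variations problems in Hilbert spaces, \textit{Calc. Var. Partial Differential
Equations} 52 (2015), 65--93.

\bibitem{GN16} D. Gomes and L. Nurbekyan, An infinite-dimensional weak KAM
theory via random variables, \textit{Discrete Contin. Dyn. Syst.} 36 (2016),
6167--6185; arXiv:1508.00154.

\bibitem{KB} N. Kryloff and N. Bogoliouboff, La th\'eorie g\'en\'erale de la
mesure dans son application \`a l'\'etude des syst\`emes dynamiques de la
m\'ecanique non lin\'eaire, \textit{Ann. of Math.} 38 (1937), 65--113.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan,
Homogenization of Hamilton--Jacobi equations, unpublished manuscript.

\bibitem{M} J. N. Mather, Action minimizing invariant measures for positive
definite Lagrangian systems, \textit{Math. Z.} 207 (1991), 169--207.

\bibitem{P} S. Park, Periodic homogenization of Hamilton--Jacobi equations for
infinite systems of indistinguishable particles, arXiv:2605.22198 (2026).

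\bibitem{SY} G. Shi and C. Yang, Weak KAM theorem for a class of
infinite-dimensional Lagrangian systems, arXiv:1609.08386 (2016).

\end{thebibliography}

\end{document}
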